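\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\UT}{UT}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bee}{\mathbf{e}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The semisimplicity of convolution algebras on cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a cancellative semigroup. We prove that the Banach algebra $\ell^1(S)$ is semisimple. This answers a question recorded by Dales, Lau and Strauss, who left it open even for subsemigroups of groups. The result is quantitative: the supremum of the spectral radii of the products $at$, with $t$ in the unit ball of $\ell^1(S^1)$, is at least a quarter of the $\ell^2$-norm of $a$. The proof starts from the fact that all Fourier components of a homogeneous vector have the same size, and uses neither an involution nor a group containing $S$. The norm closed and the weakly closed algebras generated by the left regular representation of a cancellative monoid are shown to be semisimple as well. We also treat all separative semigroups, compute the radical of the $\ell^1$-algebra of a cancellative category, and obtain a sharp bound for nilpotent ideals in graded algebras of characteristic zero.
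\end{abstract}

\section{Introduction}\label{sec:intro}

Convolution algebras of semigroups are among the oldest examples of Banach algebras, and one of the first things to ask about them is whether their Jacobson radical vanishes. For a group $G$ the algebra $\ell^1(G)$ is semisimple \cite{Segal}, because it carries an involution and has a faithful $*$-representation. The same is true for inverse semigroups \cite{Barnes,Wordingham}. For commutative semigroups one can use characters instead. In this way Hewitt and Zuckerman \cite{Hewitt-Zuckerman} proved in 1956 that $\ell^1(S)$ is semisimple precisely when $s^2=st=t^2$ implies $s=t$. In particular, the cancellation laws suffice. The general study of the noncommutative case goes back to Barnes and Duncan \cite{Barnes-Duncan}.

This leads to the question of whether $\ell^1(S)$ is semisimple for \emph{every} cancellative semigroup $S$. The question is recorded by Dales, Lau and Strauss \cite{DLS} (see also \cite{DSZZ}), and as far as we know it has remained open, even for subsemigroups of groups. Neither of the classical methods applies. There is no involution, there are too few characters, and $S$ need not embed in a group \cite{Malcev}. An embedding would not settle the matter either, since closed subalgebras of semisimple algebras may have a radical. The closest general result known to us is the theorem of Okni\'nski \cite{Okninski} that the semigroup algebra of $S$ over a field of characteristic zero is semiprime. It concerns finitely supported elements and nilpotent ideals, while the radical of $\ell^1(S)$ could a priori contain neither.

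We answer the question affirmatively in Theorem~\ref{thm:main}, where we show that
\[
\sup\{\,r(at)\mid t\in\ell^1(S^1),\ \nm{t}_1\leq1\,\}\ \geq\ \tfrac14\,\nm{a}_2
\]
for all $a\in\ell^1(S)$. Here $r$ is the spectral radius. The two steps of the proof are an inequality for the products $asa$, $s\in S^1$ (Theorem~\ref{thm:sandwich}), and a criterion for semisimplicity which holds in any Banach algebra (Theorem~\ref{thm:criterion}). Further results are Theorem~\ref{thm:separative} on separative semigroups, Theorem~\ref{thm:operators} on algebras of operators, and Theorem~\ref{thm:graded} on graded rings.

The first step of the proof has a parallel in the recent work of Hindi and Sch\"utzer \cite{Hindi-Schutzer} on group gradings of incidence algebras. They exploit the fact that the translates of a homogeneous element under a finite abelian group $H$ lie in distinct degrees. No Fourier idempotent of $H$ can then annihilate that element, and all characters occur with the same multiplicity \cite[Lemmas 5.6 and 7.6]{Hindi-Schutzer}. They also apply the pigeonhole principle to a product of $|H|+1$ factors \cite[proof of Theorem 4.2]{Hindi-Schutzer}, on the way to proving that the radical is graded. In our situation $S$ may have no subgroups at all. We therefore put an arbitrary abelian group structure on the support of $a$, and let it act on each factor of a long product. Cancellation is exactly what keeps the translates in distinct degrees.

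Some ideas are borrowed from earlier work. The quadratic form of the pigeonhole principle is the one behind Khintchine's recurrence theorem \cite{Khintchine}. The doubling argument of Section~\ref{sec:criterion} is modelled on a lemma used in the theory of holomorphic curves \cite{Hofer-Viterbo}. Recurrence and infinite sums were used by Donsig, Katavolos and Manoussos \cite{DKM} to produce elements of positive spectral radius in analytic crossed products.

Here is the plan of the paper. Section~\ref{sec:prelim} contains the notation and the standard facts that we need. Sections~\ref{sec:fourier} and~\ref{sec:criterion} carry out the two steps of the proof, and are independent of each other. Section~\ref{sec:radical} combines them and gives the applications to categories and to separative semigroups. Section~\ref{sec:operators} deals with convolution operators, for which a bilinear form of the basic inequality is required. Section~\ref{sec:graded} returns to graded rings.

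\section{Preliminaries}\label{sec:prelim}

A semigroup $S$ is \emph{cancellative} if each of the equations $sx=sy$ and $xs=ys$ implies $x=y$. We write $S^1$ for $S$ itself if $S$ has an identity, and for $S$ with an identity adjoined otherwise.

\begin{lemma}\label{lem:monoid}
If $S$ is cancellative, then so is $S^1$.
\end{lemma}
\begin{proof}
It suffices to show that an equation $sx=s$ or $xs=s$ in $S$ forces $x$ to be an identity of $S$. If $sx=s$, then $sxy=sy$, so $xy=y$ for all $y\in S$. In particular $x^2=x$, and $yx^2=yx$ gives $yx=y$. The other case is symmetric.
\end{proof}

All Banach spaces are complex, and inner products are linear in the first variable. We identify $s\in S$ with the point mass at $s$, so that an element of $\ell^p(S)$ is a sum $a=\sum_s a(s)s$. Its \emph{support} is $\Supp a=\{s\mid a(s)\neq0\}$. The multiplication of $S$ extends to the convolution product, which makes $\ell^1(S)$ a Banach algebra. The finitely supported elements form the dense subalgebra $\CC S$.

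If $S$ is cancellative, then the translations $a\mapsto sa$ and $a\mapsto as$ are isometries of every $\ell^p(S)$. Consequently
\begin{equation}\label{eq:young}
\nm{ab}_2\leq\nm{a}_2\nm{b}_1\qquad(a\in\ell^2(S),\ b\in\ell^1(S)).
\end{equation}
We also recall that $\nm{a}_2\leq\nm{a}_p$ for $1\leq p\leq2$.

The Jacobson radical of a Banach algebra $B$ is denoted by $J(B)$, and $B$ is \emph{semisimple} if $J(B)=0$. The spectral radius of $a\in B$ is $r(a)=\lim\nm{a^n}^{1/n}$. We use the following standard facts \cite{Dales}: $J(B)$ is a closed ideal, it contains every nilpotent ideal, and $r(a)=0$ for all $a\in J(B)$.

A ring $R$ is \emph{graded} by $S$ if $R=\bigoplus_{s\in S}R^s$ with $R^sR^t\subseteq R^{st}$. The elements of $R^s$ are \emph{homogeneous} of degree $s$, and an ideal is \emph{graded} if it is spanned by homogeneous elements. For instance $\CC S$ is graded by $S$, and the homogeneous components of $a\in\CC S$ are the terms $a(s)s$.

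Finally, let $H$ be a finite abelian group with dual group $\widehat H$. Its \emph{Fourier idempotents} are the elements
\[
\bee_\chi=\frac1{|H|}\sum_{h\in H}\chi(h^{-1})h\in\CC H\qquad(\chi\in\widehat H).
\]
They are pairwise orthogonal, and they act as orthogonal projections in every unitary representation of $H$.

\section{Fourier idempotents and the products $asa$}\label{sec:fourier}

Throughout this section $S$ is a cancellative monoid. A nonzero element of $\CC S$ may have square zero, as already happens for finite groups. We show that a suitable middle factor removes any loss of $\ell^2$-norm, up to an arbitrarily small error.

\begin{theorem}\label{thm:sandwich}
Let $S$ be a cancellative monoid.
\begin{enumerate}
\item Let $a\in\CC S$, $q=|\Supp a|\geq1$ and $n>q$. There is a product $s$ of at most $n-2$ elements of $\Supp a$, possibly the empty product, such that
\[
\nm{asa}_2^2\ \geq\ \frac{n-q}{n-1}\,\nm{a}_2^4 .
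\]
\item For every $a\in\ell^1(S)$, we have $\sup_{s\in S}\nm{asa}_2\geq\nm{a}_2^2$.
\end{enumerate}
\end{theorem}

The proof requires a lemma, in which orthogonality takes the place of a difference in degree. Let $H$ be an abelian group of order $q$ and let $E$ be a Hilbert space. The functions $f\colon H^n\to E$ form a Hilbert space, with $\nm{f}^2=\sum_{w\in H^n}\nm{f(w)}^2$. For each $i$, the group $H$ acts unitarily on this space by translating the $i$-th variable. We write $h^{(i)}$ and $\bee_\chi^{(i)}$ for the resulting operators, and $P_i$ for $\bee^{(i)}_\chi$ when $\chi$ is trivial. Thus $P_i$ averages over the $i$-th variable, and $P_1,\ldots,P_n$ are commuting orthogonal projections.

\begin{definition}
A function $f\colon H^n\to E$ is \emph{separated} if $f(w)$ is orthogonal to $f(w')$ whenever $w$ and $w'$ differ in exactly one coordinate.
\end{definition}

The first assertion below is the metric counterpart of the equality of multiplicities in \cite[Lemma 7.6]{Hindi-Schutzer}.

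\begin{lemma}\label{lem:fourier}
Let $f\colon H^n\to E$ be separated, where $n\geq2$. Then:
\begin{enumerate}
\item $\nm{\bee_\chi^{(i)}f}^2=q^{-1}\nm{f}^2$ for all $i$ and all $\chi\in\widehat H$;
\item there are $i<j$ such that $\displaystyle q^2\,\nm{P_iP_jf}^2\geq\frac{n-q}{n-1}\,\nm{f}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): For $g\neq h$ in $H$, the inner product $\ip{g^{(i)}f}{h^{(i)}f}$ is a sum of terms $\ip{f(w)}{f(w')}$ in which $w$ and $w'$ differ exactly in the $i$-th coordinate. It is therefore zero. Hence $\bee_\chi^{(i)}f$ is a sum of $q$ pairwise orthogonal vectors, each of norm $q^{-1}\nm{f}$.

(ii): We may assume that $\nm{f}=1$. Let $T=P_1+\cdots+P_n$. By (i), $\ip{Tf}{f}=n/q$, so that $\nm{Tf}\geq n/q$. Since the $P_i$ are commuting orthogonal projections, $\ip{P_if}{P_jf}=\nm{P_iP_jf}^2$. Thus
\[
\frac{n^2}{q^2}\leq\nm{Tf}^2=\frac nq+\sum_{i\neq j}\nm{P_iP_jf}^2 .
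\]
The last sum has $n(n-1)$ terms and is at least $n(n-q)/q^2$. Its largest term gives the required pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
(i): We may assume that $\nm{a}_2=1$. Take any abelian group $H$ of order $q$ and any bijection $h\mapsto s_h$ of $H$ onto $\Supp a$. The homogeneous components of $a$ are then $a_h=\alpha_hs_h$, where $\sum_h|\alpha_h|^2=1$. Define $f\colon H^n\to\ell^2(S)$ by
\[
f(h_1,\ldots,h_n)=a_{h_1}a_{h_2}\cdots a_{h_n}.
\]
This value is homogeneous of degree $s_{h_1}\cdots s_{h_n}$. By cancellation, changing exactly one coordinate changes the degree. So $f$ is separated, and $\nm{f}^2=(\sum_h|\alpha_h|^2)^n=1$.

Let $i<j$ be as in Lemma~\ref{lem:fourier}(ii). Summing over $h_i$ and $h_j$ replaces two of the factors by $a$:
\[
(P_iP_jf)(h_1,\ldots,h_n)=q^{-2}\,a_{h_1}\cdots a_{h_{i-1}}\;a\;a_{h_{i+1}}\cdots a_{h_{j-1}}\;a\;a_{h_{j+1}}\cdots a_{h_n}.
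\]
Since translations are isometries, the square of the norm of this vector is
\[
q^{-4}\,\nm{a\,s_{h_{i+1}}\cdots s_{h_{j-1}}\,a}_2^2\prod_{k\neq i,j}|\alpha_{h_k}|^2 .
\]
Let $m$ be the maximum of $\nm{asa}_2^2$ over the products $s$ of $j-i-1$ elements of $\Supp a$. We sum the last display over $H^n$. The variables $h_i$ and $h_j$ contribute a factor $q^2$, and we obtain $\nm{P_iP_jf}^2\leq q^{-2}m$. By the choice of $i$ and $j$, it follows that $m\geq(n-q)/(n-1)$.

(ii): For $a\in\CC S$, let $n\to\infty$ in (i). For $a,b\in\ell^1(S)$ and $s\in S$ we have
\[
\nm{asa-bsb}_2\leq\nm{asa-bsb}_1\leq(\nm{a}_1+\nm{b}_1)\nm{a-b}_1 .
\]
This bound does not depend on $s$. Hence both sides of the inequality in (ii) are continuous functions of $a\in\ell^1(S)$, and the general case follows by density.
\end{proof}

\begin{remark}
Equality holds in Theorem~\ref{thm:sandwich}(ii) when $a$ is homogeneous. What matters below is that the inequality does not depend on the size of the support of $a$.
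\end{remark}

\section{A criterion for semisimplicity}\label{sec:criterion}

In this section $B$ is an arbitrary unital Banach algebra. A semiprime Banach algebra need not be semisimple, but we show that a uniform version of semiprimeness is enough. It may be measured by a seminorm much smaller than the norm of $B$, and this seminorm need not be submultiplicative.

\begin{theorem}\label{thm:criterion}
Let $N$ be a continuous seminorm on $B$ such that
\begin{equation}\label{eq:uniform}
\sup_{\nm{t}\leq1}N(btb)\geq N(b)^2\qquad\text{for all }b\in B.
\end{equation}
Then $\sup_{\nm{t}\leq1}r(at)\geq\frac14N(a)$ for all $a\in B$. In particular $N$ vanishes on $J(B)$.
\end{theorem}
\begin{proof}
We may assume that $N(a)=1$. Fix $c>2$. We claim that $1-ay$ fails to be invertible for some $y$ with $\nm{y}\leq2c$. Granting this, the element $t=y/(2c)$ satisfies $\nm{t}\leq1$ and $r(at)\geq1/(2c)$, and the inequality follows on letting $c\to2$.

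Suppose that the claim is false. Then
\[
F(y)=(1-ay)^{-1}a
\]
is defined and continuous on an open set containing the closed ball of radius $2c$. It is holomorphic along complex lines, and
\begin{equation}\label{eq:derivative}
\frac{d}{d\zeta}\Big|_{\zeta=0}F(y+\zeta t)=(1-ay)^{-1}at(1-ay)^{-1}a=F(y)\,t\,F(y).
\end{equation}
Put $\delta_k=2^{-k}c$, so that $\sum_{k\geq0}\delta_k=2c$. We construct $y_0=0,y_1,y_2,\ldots$ with
\[
N(F(y_k))\geq2^k\qquad\text{and}\qquad\nm{y_{k+1}-y_k}\leq\delta_k .
\]
The first condition holds for $k=0$, since $F(0)=a$.

Assume that $y_0,\ldots,y_k$ have been found, and let $b=F(y_k)$. As $2/c<1$, condition \eqref{eq:uniform} provides $t$ with $\nm{t}\leq1$ and $N(btb)\geq(2/c)4^k$. For $|\zeta|\leq\delta_k$ we have $\nm{y_k+\zeta t}\leq\delta_0+\cdots+\delta_k<2c$. By \eqref{eq:derivative} and Cauchy's formula,
\[
\delta_k\,btb=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}F(y_k+\delta_ke^{i\theta}t)\,d\theta .
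\]
Since $N$ is a continuous seminorm, there is some $\theta$ for which
\[
N\bigl(F(y_k+\delta_ke^{i\theta}t)\bigr)\geq\delta_kN(btb)\geq2^{k+1}.
\]
We take $y_{k+1}=y_k+\delta_ke^{i\theta}t$.

Because $B$ is complete, the sequence $(y_k)$ converges to an element $y$ with $\nm{y}\leq2c$. Then $N(F(y_k))$ converges to $N(F(y))$, which contradicts $N(F(y_k))\geq2^k$. This proves the claim. Finally, if $a\in J(B)$, then $r(at)=0$ for all $t$, and so $N(a)=0$.
\end{proof}

\section{The Jacobson radical of $\ell^1(S)$}\label{sec:radical}

We now combine the last two sections to answer the question of the introduction. We then relax the hypothesis in two directions.

\begin{theorem}\label{thm:main}
Let $S$ be a cancellative semigroup. Then $\ell^1(S)$ is semisimple. More precisely, every $a\in\ell^1(S)$ satisfies
\[
\sup\{\,r(at)\mid t\in\ell^1(S^1),\ \nm{t}_1\leq1\,\}\ \geq\ \tfrac14\,\nm{a}_2 .
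\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:monoid}, $S^1$ is a cancellative monoid. On the unital Banach algebra $B=\ell^1(S^1)$, the norm $N=\nm{\cdot}_2$ is continuous. It satisfies \eqref{eq:uniform} by Theorem~\ref{thm:sandwich}(ii), as the elements of $S^1$ have norm one. Theorem~\ref{thm:criterion} gives the inequality.

Let $a\in J(\ell^1(S))$. Every $t\in B$ is the sum of a scalar and an element of $\ell^1(S)$, so $at\in J(\ell^1(S))$ and $r(at)=0$. Therefore $a=0$.
\end{proof}

All complete algebra norms on a semisimple Banach algebra are equivalent \cite{Johnson}, and all its derivations into itself are continuous \cite{Johnson-Sinclair}. Hence:

\begin{corollary}
If $S$ is cancellative, then $\ell^1(S)$ has a unique Banach algebra topology, and every derivation $\ell^1(S)\to\ell^1(S)$ is continuous.\qed
\end{corollary}

\begin{example}
Malcev \cite{Malcev} showed that the semigroup with eight generators and relations $ax=by$, $cx=dy$, $au=bv$ is cancellative, and that $cu\neq dv$ in it. In any group these relations imply $cu=dv$. Thus $cu-dv$ is annihilated by every representation of $S$ by invertible operators. By Theorem~\ref{thm:main}, it nevertheless acts nontrivially on some simple $\ell^1(S)$-module.
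\end{example}

\begin{example}
One cancellation law is not enough. The semigroup $\{s,t\}$ with product $xy=y$ is left cancellative, and $s-t$ spans an ideal with square zero.
\end{example}

\begin{remark}
The exponent $2$ in Theorem~\ref{thm:main} cannot be lowered, whatever the constant. In the commutative algebra $\ell^1(\mathbb Z)$ we have $r(at)\leq r(a)$ for $\nm{t}_1\leq1$. The Rudin--Shapiro polynomial with $n=2^k$ coefficients $\pm1$ has $r(a)\leq\sqrt{2n}$, whereas $\nm{a}_p=n^{1/p}$.
\end{remark}

Monoids and partially ordered sets are both examples of small categories. Call a small category $\mathcal C$ \emph{cancellative} if all its morphisms are both monomorphisms and epimorphisms. Let $\ell^1(\mathcal C)$ be the $\ell^1$-space on the set of morphisms. The product of $s\colon x\to y$ and $t\colon y'\to z$ is their composite $st\colon x\to z$ if $y=y'$, and is zero otherwise. The next corollary extends the familiar description of the radical of the incidence algebra of a finite poset. Compare \cite{Kribs-Power} for the operator algebras of directed graphs.

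\begin{corollary}\label{cor:category}
Let $\mathcal C$ be a cancellative small category. Then $J(\ell^1(\mathcal C))$ is the closed span of those morphisms $x\to y$ for which there is no morphism $y\to x$.
\end{corollary}
\begin{proof}
Let $B=\ell^1(\mathcal C)$, and let $e_x$ be the identity morphism of $x$. If there is no morphism $y\to x$, then $e_yBe_x=0$ and $e_ye_x=0$. So $e_xBe_y$ generates an ideal with square zero. As $J(B)$ is closed, it contains the span in the statement.

Conversely, let $a\in J(B)$, and suppose that there is a morphism $s\colon y\to x$. The endomorphisms of $x$ form a cancellative monoid $M$, and $b=e_xae_ys$ belongs to $\ell^1(M)\cap J(B)$. Hence $r(bt)=0$ for all $t\in\ell^1(M)$, and Theorem~\ref{thm:main} gives $b=0$. Cancelling $s$, we get $e_xae_y=0$.
\end{proof}

We turn to the second extension. A semigroup $S$ is \emph{separative} if there is a homomorphism $\sigma$ from $S$ onto a semilattice $Y$ whose fibres $S_\alpha=\sigma^{-1}(\alpha)$ are all cancellative. We refer to \cite{Petrich} for the equivalent definition by implications. For commutative semigroups this is the condition of Hewitt and Zuckerman, so the next theorem removes commutativity from the sufficiency part of their result. The last step of its proof is an inclusion--exclusion argument of the kind used for inverse semigroups \cite{Wordingham}.

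\begin{theorem}\label{thm:separative}
If $S$ is separative, then $\ell^1(S)$ is semisimple.
\end{theorem}
\begin{proof}
Order $Y$ so that its product is the meet, and put $T_\alpha=\{t\in S\mid\sigma(t)\geq\alpha\}$. For $t,t'\in T_\alpha$, write $t\sim_\alpha t'$ if $ts=t's$ for all $s\in S_\alpha$. It is enough to check this for one $s$. Indeed, if $ts=t's$, then $(st)s=(st')s$, and cancellation in $S_\alpha$ gives $st=st'$. For any $s'\in S_\alpha$ we then have $s(ts')=s(t's')$, and so $ts'=t's'$. Since $S_\alpha S_\gamma\subseteq S_\gamma$ for $\gamma\leq\alpha$, it follows that
\begin{equation}\label{eq:coarser}
t\sim_\alpha t'\ \Longrightarrow\ t\sim_\gamma t'\qquad(\gamma\leq\alpha).
\end{equation}

Let $a\in J(\ell^1(S))$, and call a subset $W\subseteq S$ \emph{null} if $\sum_{t\in W}a(t)=0$. The set $T_\alpha$ is a subsemigroup, and it contains the factors of each of its elements. So restriction is a contractive homomorphism $\pi\colon\ell^1(S)\to\ell^1(T_\alpha)$. For $s\in S_\alpha$, the element $\pi(a)s$ lies in $\ell^1(S_\alpha)$. For every $u\in\ell^1(S_\alpha^1)$, the product $\pi(a)su=\pi(a(su))$ has spectral radius zero. By Theorem~\ref{thm:main}, $\pi(a)s=0$. This says that every class of $\sim_\alpha$ is null.

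For $t\in S$, let $U_t$ be the class of $t$ under $\sim_{\sigma(t)}$. We claim that every intersection $W=U_{t_1}\cap\cdots\cap U_{t_k}$, $k\geq1$, is null. Let $\Phi$ be the set of common upper bounds of $\sigma(t_1),\ldots,\sigma(t_k)$. For $\beta\in\Phi$, the set $W\cap T_\beta$ is a union of classes of $\sim_\beta$ by \eqref{eq:coarser}, and so it is null. These sets cover $W$, since $\sigma(W)\subseteq\Phi$. They form a directed family, since $\Phi$ is closed under meets. The claim follows by absolute convergence.

Finally, fix $t_0\in S$ and a finite set $F\subseteq S\setminus\{t_0\}$. By the claim and inclusion--exclusion, the set
\[
W=U_{t_0}\setminus\bigcup_{t\in F\cap U_{t_0}}U_t
\]
is null. It does not meet $F$. It contains $t_0$, because $t\in U_{t_0}$ and $t_0\in U_t$ together give $\sigma(t)=\sigma(t_0)$, and then $t=t_0$ by cancellation. Hence $|a(t_0)|\leq\sum_{t\notin F\cup\{t_0\}}|a(t)|$. As $F$ is arbitrary, $a(t_0)=0$.
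\end{proof}

\begin{remark}
The element $t$ produced by Theorem~\ref{thm:criterion} is obtained as a limit, and may have infinite support. Our argument therefore does not decide whether the uncompleted algebra $\CC S$ is semiprimitive for every cancellative $S$.
\end{remark}

\section{Algebras of convolution operators}\label{sec:operators}

In this section $S$ is a cancellative monoid and $1\leq p\leq2$. Let $L_s$ be the isometry $b\mapsto sb$ of $\ell^p(S)$, and let $\mathcal M_p(S)$ be the algebra of bounded operators on $\ell^p(S)$ which commute with all right translations. It is weakly closed and contains every $L_s$. Our aim is the following result. For the weakly closed algebra of a free monoid on $\ell^2$, it is due to Davidson and Pitts \cite{Davidson-Pitts}.

\begin{theorem}\label{thm:operators}
Every norm closed subalgebra of $\mathcal M_p(S)$ which contains all the $L_s$ is semisimple. In particular, so are the norm closed and the weakly closed algebras generated by the left regular representation of $S$ on $\ell^2(S)$.
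\end{theorem}

The finitely supported elements need not be norm dense in these algebras, so the approximation used for Theorem~\ref{thm:sandwich}(ii) is not available. We shall approximate the two outer factors of $asa$ at different rates. This calls for a bilinear inequality.

\begin{proposition}\label{prop:bilinear}
For $a\in\ell^2(S)$ and $b\in\CC S$, we have $\sup_{s\in S}\nm{asb}_2\geq|\ip ab|$.
\end{proposition}
\begin{proof}
By \eqref{eq:young}, both sides are continuous in $a\in\ell^2(S)$. We may therefore assume that $a$ and $b$ are supported in a finite set $A\subseteq S$, with $q\geq1$ elements. For $n\geq1$, let $V_n$ be the Hilbert space of functions $A^n\to\ell^2(S)$, with $\ip fg=q^{-n}\sum_w\ip{f(w)}{g(w)}$. Define $I,U\colon V_n\to V_{n+1}$ by
\begin{align*}
(If)(s_1,\ldots,s_{n+1})&=f(s_1,\ldots,s_n)\,s_{n+1},\\
(Uf)(s_1,\ldots,s_{n+1})&=s_1\,f(s_2,\ldots,s_{n+1}).
\end{align*}
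These maps are isometries by cancellation, and $IU=UI$. Let $V$ be the Hilbert space direct limit of the $V_n$ along $I$. Then $U$ induces an isometry of $V$. It fixes the unit vector $\Omega\in V_1$ given by $\Omega(s)=s$, since $U\Omega=I\Omega$. By von Neumann's mean ergodic theorem, the averages $m^{-1}(U+\cdots+U^m)$ converge strongly to the orthogonal projection $\Pi$ onto the fixed vectors of $U$.

For $x,y\in\CC S$ supported in $A$, define $f_{x,y}\in V_1$ by $f_{x,y}(s)=q\,\overline{y(s)}\,x$. Then $\ip{f_{x,y}}{\Omega}=\ip xy$. Write $[w]\in S$ for the product of the entries of $w\in A^k$. Computing in $V_{k+2}$, we find for $k\geq0$ that
\begin{align*}
\ip{f_{x,y}}{U^{k+1}f_{x',y'}}
&=q^{-k}\sum_{w\in A^k}\ \sum_{s,t\in A}\overline{y(s)}\,y'(t)\,\ip{x[w]t}{s[w]x'}\\
&=q^{-k}\sum_{w\in A^k}\ip{x[w]y'}{y[w]x'}.
\end{align*}
For a function $\varphi$ on $S$, put
\[
\operatorname{Av}_s\varphi(s)=\lim_{m\to\infty}\frac1m\sum_{k=0}^{m-1}q^{-k}\sum_{w\in A^k}\varphi([w])
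\]
whenever the limit exists. We have shown that
\begin{equation}\label{eq:mean}
\operatorname{Av}_s\ip{xsy'}{ysx'}=\ip{\Pi f_{x,y}}{\Pi f_{x',y'}}.
\end{equation}

By \eqref{eq:mean}, the numbers $\operatorname{Av}_s\nm{asb}_2^2=\ip{\Pi f_{a,a}}{\Pi f_{b,b}}$ and $\operatorname{Av}_s\nm{bsa}_2^2=\ip{\Pi f_{b,b}}{\Pi f_{a,a}}$ are complex conjugates. Being real, they are equal. Using \eqref{eq:mean} again, together with $\Pi\Omega=\Omega$, we get
\[
\operatorname{Av}_s\ip{asb}{bsa}=\nm{\Pi f_{a,b}}^2\geq|\ip{f_{a,b}}{\Omega}|^2=|\ip ab|^2 .
\]
Since $2|\ip{asb}{bsa}|\leq\nm{asb}_2^2+\nm{bsa}_2^2$, we conclude that $\operatorname{Av}_s\nm{asb}_2^2\geq|\ip ab|^2$. This average does not exceed the supremum over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
Let $B$ be such a subalgebra. It is unital, as $L_1$ is the identity operator. For $T\in B$, put $a=T(1)\in\ell^p(S)$ and $N(T)=\nm{a}_2\leq\nm{T}$. Since $T$ commutes with right translations, $Tb=ab$ for all $b\in\CC S$. In particular $a=0$ implies $T=0$, so $N$ is a continuous norm on $B$.

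For $b\in\CC S$ and $s\in S$ we have
\[
\nm{TL_sT(1)-asb}_2\leq\nm{T(s(a-b))}_p\leq\nm{T}\,\nm{a-b}_p .
\]
By Proposition~\ref{prop:bilinear}, it follows that
\[
\sup_{s\in S}N(TL_sT)\geq|\ip ab|-\nm{T}\,\nm{a-b}_p .
\]
As $b\to a$ in $\ell^p(S)$, the right-hand side tends to $N(T)^2$. Thus \eqref{eq:uniform} holds, and Theorem~\ref{thm:criterion} gives $J(B)=0$.
\end{proof}

\section{The prime radical of a graded ring}\label{sec:graded}

We end with a purely algebraic consequence of Lemma~\ref{lem:fourier}, in the spirit of the theorem on graded radicals in \cite[Theorem 6.8]{Hindi-Schutzer}. Rings need not have an identity here.

\begin{theorem}\label{thm:graded}
Let $R$ be a ring with torsion-free additive group, graded by a cancellative semigroup $S$. Suppose that $a\in R$ has $q\geq1$ nonzero homogeneous components and generates an ideal with square zero. Then the ideal $I$ generated by these components satisfies $I^{q+1}=0$.
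\end{theorem}
\begin{proof}
Index the components $a_h$ of $a$ by an abelian group $H$ of order $q$, and let $n=q+1$. Fix $r_1,\ldots,r_{n-1}$, each either a homogeneous element of $R$ or a formal identity. It suffices to show that all the products
\[
f(h_1,\ldots,h_n)=a_{h_1}r_1a_{h_2}\cdots r_{n-1}a_{h_n}
\]
vanish. Give each of them the product of the degrees of its factors as its degree. Those of degree $s$ generate a free abelian subgroup of $R^s$ of finite rank, which we embed additively in a Hilbert space $E_s$. In this way $f$ takes values in the orthogonal sum of the $E_s$, and it is separated by cancellation.

For $i<j$, each value of $q^2P_iP_jf$ is the image of a product in which $a$ occurs twice. Hence $P_iP_jf=0$. Since $n>q$, Lemma~\ref{lem:fourier}(ii) gives $f=0$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $R$ be an algebra over a field of characteristic zero, graded by a cancellative semigroup. Then the prime radical of $R$ is a graded ideal.
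\end{corollary}
\begin{proof}
Let $P$ be the prime radical and let $P'=\bigoplus_s(P\cap R^s)$. The preimage in $R$ of a nilpotent graded ideal of $R/P'$ is graded and lies in $P$, hence in $P'$. So $R/P'$ has no nonzero nilpotent graded ideal. By Theorem~\ref{thm:graded} it has no nonzero ideal with square zero. Thus $R/P'$ is semiprime, and $P=P'$.
\end{proof}

\begin{remark}
Several cases of Corollary~\ref{cor:prime} are known. For finite groups it is due to Cohen and Montgomery \cite{Cohen-Montgomery}, and for arbitrary groups it can be derived by duality from Passman's theorems on crossed products \cite{Passman,Quinn}. Unique product semigroups are treated in \cite{JKP}, and semigroup algebras in \cite{Okninski}.
\end{remark}

\begin{example}
The exponent $q+1$ is the best possible. Let $H$ be an abelian group with characters $\chi_1,\ldots,\chi_q$, and grade the algebra $R=\UT_{q+1}(\CC H)$ of upper triangular matrices by $H$ through its entries. This is the incidence algebra of a disjoint union of $q$ chains. Let
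\[
a=\bee_{\chi_1}E_{12}+\bee_{\chi_2}E_{23}+\cdots+\bee_{\chi_q}E_{q,q+1}.
\]
We have $E_{i,i+1}RE_{j,j+1}=0$ unless $i<j$, and in that case $\bee_{\chi_i}\bee_{\chi_j}=0$. Hence $aRa=0$. The element $a$ has $q$ nonzero homogeneous components. The one of degree $1$ is $q^{-1}(E_{12}+\cdots+E_{q,q+1})$, and its $q$-th power is not zero.
\end{example}

\end{document}
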